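\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{MT}[theorem]{Main Theorem}
\newtheorem{STS}[theorem]{Stable Thom-Sebastiani Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathbf C}}
\def\GG{{\mathbf G}}
\def\LL{{\mathbf L}}
\def\NN{{\mathbf N}}
\def\QQ{{\mathbf Q}}
\def\ZZ{{\mathbf Z}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Formal exponential integrals]{Formal exponential integrals and the Thom-Sebastiani problem for Bernstein-Sato polynomials}
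\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{}
Let $f$ and $f'$ be functions on smooth complex varieties $X$ and $X'$, and write $f\oplus f'$ for the function $f(x)+f'(x')$ on the product. Many invariants of $f\oplus f'$ can be computed from the same invariants of $f$ and $f'$. This is so for the monodromy \cite{TS}, for the Hodge spectrum \cite{Va}, \cite{SS}, \cite{DL}, and for the motivic exponential integrals of Denef and Loeser \cite{DL}.

For the Bernstein-Sato polynomial $b_f(s)$ less is known. Let $R(f)$ be the set of negatives of the roots of $b_f(s)/(s+1)$. The expected formula is
\begin{equation}\label{expected}
R(f\oplus f')=R(f)+R(f').
\end{equation}
After earlier work of Yano \cite{Ya}, M.~Saito \cite{Sa} proved (\ref{expected}), with multiplicities, when $\xi(f)=f$ for some vector field $\xi$. Without that hypothesis he showed that the two sides agree up to integer shifts.

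\bigskip

In this paper we study (\ref{expected}) for arbitrary singularities, isolated or not. We prove that one inclusion always holds and that the other can fail. We then find the invariant which governs the failure. We first explain why the question matters for exponential integrals.

\subsection{}
The strong monodromy conjecture predicts that the poles of the motivic zeta function of $f$ are roots of $b_f$. It was recently proved for hyperplane arrangements \cite{DY}, \cite{Wu}, and for a distinguished set of poles \cite{BSZ}. By \cite{DL}, the generating series of the exponential integrals of $f\oplus f'$ is the Hadamard product of the series of $f$ and $f'$. Its poles are therefore sums of poles. The conjecture thus suggests that sums of roots should be roots, with no integer shift.

We do not prove the monodromy conjecture here. We do prove the inclusion it suggests, with multiplicities (Theorem \ref{div}), and deduce that its exponential form passes from $f$ and $f'$ to $f\oplus f'$ (Corollary \ref{poles}). The opposite inclusion is false. In fact there is no formula at all for $b_{f\oplus f'}$ in terms of $b_f$ and $b_{f'}$ (Corollary \ref{noformula}).

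The additional roots come from determinants. Write $f^{\oplus r}$ for the sum of $r$ copies of $f$ in separate variables. An $r\times r$ determinant of exponential integrals of $f$ is a single exponential integral of $f^{\oplus r}$, and it may be much smaller than the products in its expansion. The best decay rate of such a determinant, divided by $r$, is a rational number $\lambda(f)$. Our main result (Theorem \ref{MT}) says that no other cancellation does better:
$$
\max R(f_1\oplus\cdots\oplus f_k)\leq\lambda(f_1)+\cdots+\lambda(f_k),
$$
and $\max R(f^{\oplus k})=k\lambda(f)$ for $k$ divisible enough. It follows that $\lambda$ is additive, and that (\ref{expected}) holds for the iterated sums of a suitable $f^{\oplus k}$ (Theorem \ref{STS}).

\section{Microlocal $b$-functions of sums}

\subsection{}\label{setup}
Throughout, $X$ is a smooth connected affine complex variety and $f$ is a non constant regular function on $X$ whose set of critical values is $\{0\}$. This class of functions is stable under $\oplus$. When $f$ has a single critical point, $b_f$ is the local Bernstein-Sato polynomial at that point. We write $D$, or $D_X$, for the ring of differential operators on $X$.

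Let $B_f=\cO(X)[u,u^{-1}]\,\delta$, where $\delta$ stands for $e^{-f/u}$. A vector field $\xi$ acts on $B_f$ through $\xi\delta=-u^{-1}\xi(f)\delta$, and the operator $\theta=u\partial_u$ acts through $\theta\delta=u^{-1}f\delta$. The operator $\theta$ commutes with $D$, and $\theta u=u(\theta+1)$. In the usual notation, $u=\partial_t^{-1}$, $t=u\theta$ and $s=-\theta$. We set
$$
G_f=\sum_{i,j\geq0}D\,u^i\theta^j\delta,\qquad M_f=G_f/uG_f.
$$
We use the following results of Kashiwara \cite{Ka} and Saito \cite{Sa}.
\begin{enumerate}
\item[(a)] The $D$-module $D[s]f^s\simeq D[\theta]\delta$ is finitely generated, its quotient by $t$ is holonomic, and the roots of $b_f$ are negative rational numbers \cite{Ka}.
\item[(b)] The minimal polynomial $p_f$ of $\theta$ on $M_f$ satisfies $b_f(s)=\pm(s+1)\,p_f(-s)$ \cite[Theorem 0.3]{Sa}.
\end{enumerate}
Thus $R(f)$ is the set of roots of $p_f$. It is not empty, since $f$ has a critical point. We set
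$$
\alpha(f)=\min R(f),\qquad \rho(f)=\max R(f).
$$
Since $t=u\theta$, the module $M_f$ is a quotient of $D[\theta]\delta/tD[\theta]\delta$. So it has finite length over $D$. By (a) there is also an integer $c$ such that
\begin{equation}\label{comm}
D[u]\delta\subset G_f\subset u^{-c}D[u]\delta.
\end{equation}

\subsection{}
For monic polynomials $p=\prod(z-a)^{m_a}$ and $p'=\prod(z-a')^{m'_{a'}}$, we denote by $p\star p'$ the monic polynomial whose roots are the sums $a+a'$ of a root of $p$ and a root of $p'$, the multiplicity of $\gamma$ being $\max_{a+a'=\gamma}(m_a+m'_{a'}-1)$. It is the minimal polynomial of $z+z'$ on $\CC[z]/(p)\otimes\CC[z']/(p')$.

\begin{theorem}\label{div}
The polynomial $p_f\star p_{f'}$ divides $p_{f\oplus f'}$, and
$$
R(f)+R(f')\subset R(f\oplus f')\subset R(f)+R(f')+\NN.
$$
\end{theorem}

The second inclusion is Saito's \cite{Sa}.

\begin{proof}
Put $h=f\oplus f'$. Then $B_h=B_f\otimes_{\CC[u]}B_{f'}$, with generator $\delta\otimes\delta'$, and $\theta$ acts by the Leibniz rule. Torsion free $\CC[u]$-modules are flat, so $G=G_f\otimes_{\CC[u]}G_{f'}$ is a submodule of $B_h$. It is stable under $\theta$. By (\ref{comm}) there is an integer $c$ with
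\begin{equation}\label{comm2}
G_h\subset G\subset u^{-c}G_h.
\end{equation}
We have $G/uG=M_f\otimes_{\CC}M_{f'}$, where $\theta$ acts as $\theta\otimes1+1\otimes\theta$.

The class of $\delta$ generates $M_f$ over $D[\theta]$, so its annihilator in $\CC[\theta]$ is $(p_f)$. The same holds for $f'$. Hence the annihilator in $\CC[\theta]$ of the class of $\delta\otimes\delta'$ in $G/uG$ is $(p_f\star p_{f'})$. Since $p_h(\theta)(\delta\otimes\delta')$ lies in $uG_h\subset uG$, we get the divisibility.

By (\ref{comm2}), $M_h$ is a subquotient of $G/u^{c+1}G$. The eigenvalues of $\theta$ on the latter lie in $R(f)+R(f')+\NN$.
\end{proof}

\begin{remark}\label{euler}
If $\xi(f)=f$, then $\theta\delta=-\xi\delta$. So $G_f=D[u]\delta$, which gives $G_h=G$. We recover Saito's equality $p_{f\oplus f'}=p_f\star p_{f'}$ in that case.
\end{remark}

\section{Formal exponential integrals}

\subsection{}
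We fix a common denominator $e$ for the sets $R(f)$ of the finitely many functions under consideration. By Theorem \ref{div} it also serves for all their iterated sums. We set $v=u^{1/e}$ and $K=\CC((v))$. For a vector space $A$ and a non zero series $y$ in $A((v))$, we write $\ord y$ for the smallest exponent of $u$ occurring in $y$.

\begin{definition}
Let $Q$ be a $D$-module. We set
$$
\Sol(f,Q)=\{y\in Q((v))\mid(u\xi+\xi(f))y=0\text{ for all vector fields }\xi\}.
$$
This $K$-vector space carries the connection $\nabla=u\partial_u-u^{-1}f$. We call $y$ \emph{horizontal} if $\nabla y=0$.
\end{definition}

The operator $\nabla$ preserves $\Sol(f,Q)$ because it commutes with $\xi+u^{-1}\xi(f)$. When $Q$ consists of the distributions supported at a point, one should think of a horizontal $y$ as the asymptotic expansion of a functional $\varphi\mapsto\int_\Gamma\varphi\,e^{-f/u}dx$.

An element $y$ of $\Sol(f,Q)$ defines a $D[u,u^{-1}]$-linear map $w_y:B_f\to Q((v))$ with $w_y(\delta)=y$. It satisfies
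\begin{equation}\label{nabla}
w_{\nabla y}=u\partial_u\circ w_y-w_y\circ\theta.
\end{equation}

\begin{prop}\label{unip}
Let $Q$ be a simple $D$-module.
\begin{enumerate}
\item[(1)] The space $\Sol(f,Q)$ has finite dimension over $K$. It is zero unless $Q$ is a quotient of $M_f$.
\item[(2)] Let $W(f,Q)$ be the complex vector space of those elements which are killed by a power of $\nabla$. Then
$$\Sol(f,Q)=W(f,Q)\otimes_{\CC}K.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Lambda'$ be the set of $y$ with $w_y(G_f)\subset Q[[v]]$. It is a $\CC[[v]]$-module containing no $K$-line, and it spans $\Sol(f,Q)$ by (\ref{comm}). So it meets every finite dimensional $K$-subspace in a lattice. Taking the constant term of $w_y$ gives an injection
$$
\Lambda'/v\Lambda'\longrightarrow\Hom_D(M_f,Q).
$$
Since $Q$ is simple and of countable dimension, its endomorphisms are scalars. As $M_f$ has finite length, the target is finite dimensional. This proves (1).

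By (\ref{nabla}), the lattice $\Lambda'$ is stable under $\nabla$, and $p_f(-\nabla)$ kills $\Lambda'/v\Lambda'$. Now $v\partial_v=e\,u\partial_u$. So, in the variable $v$, the connection has a simple pole on $\Lambda'$ and its residue has integer eigenvalues. By the formal classification of regular singular connections, it has a constant nilpotent matrix in some basis. This is (2).
\end{proof}

We shall use the lattice
$$
\Lambda(f,Q)=\{y\in\Sol(f,Q)\mid\ord y\geq0\}.
$$
The order of a solution is the minimum of the orders of its coordinates in a basis of this lattice. In general $\Lambda(f,Q)$ is not stable under $\nabla$.

\begin{prop}\label{rho}
If $y$ is a non zero horizontal element of $\Sol(f,Q)$, then $\ord y$ belongs to $R(f)$. The value $\rho(f)$ is attained by such a $y$, for some simple module $Q$.
\end{prop}

\begin{proof}
Let $y$ be horizontal of order $\gamma$. By (\ref{nabla}), $w_y$ intertwines $\theta$ and $u\partial_u$, so it maps $G_f$ into $u^\gamma Q[[v]]$. The coefficient of $u^\gamma$ defines a non zero map $M_f\to Q$ which vanishes on $(\theta-\gamma)M_f$. Hence $p_f(\gamma)=0$.

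Now put $\rho=\rho(f)$. Choose a simple quotient $q:M_f\to Q$ of the non zero module $M_f/(\theta-\rho)M_f$. The operator $\prod_{i<j}p_f(\theta-i)$ kills $G_f/u^jG_f$, so this $D$-module is the sum of its generalized eigenspaces for $\theta$. The one with eigenvalue $\gamma$ does not depend on $j$ for $j$ large. We call it $G_\gamma$, and we write $g_\gamma$ for the component in $G_\gamma$ of an element $g$ of $G_f$. There are exact sequences
$$
0\longrightarrow G_{\gamma-1}\overset{u}{\longrightarrow}G_\gamma\longrightarrow(M_f)_\gamma\longrightarrow0.
$$
Since $\rho$ is the largest eigenvalue on $M_f$, the map $u^j:G_\rho\to G_{\rho+j}$ is bijective for every $j\geq0$. For $g$ in $G_f$ we set
$$
w(g)=\sum_{j\geq0}q(u^{-j}g_{\rho+j})\,u^{\rho+j}.
$$
This map is $D$-linear. It commutes with $u$, because $q$ vanishes on $uG_{\rho-1}$. It intertwines $\theta$ and $u\partial_u$, because $u^{-j}\theta=(\theta+j)u^{-j}$ and $q\theta=\rho q$. Therefore $y=w(\delta)$ is a horizontal solution. Its order is $\rho$, since $q(\delta)\neq0$.
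\end{proof}

\subsection{}
The next statement plays the role of Fubini's theorem.

\begin{prop}\label{fubini}
\begin{enumerate}
\item[(1)] Let $Q$ and $Q'$ be simple modules over $D_X$ and $D_{X'}$. Then $Q\otimes Q'$ is simple, and multiplication of series is an isomorphism
$$
\Sol(f,Q)\otimes_K\Sol(f',Q')\simeq\Sol(f\oplus f',Q\otimes Q').
$$
It is compatible with the connections, the lattices $\Lambda$ and the spaces $W$.
\item[(2)] Every simple $D_{X\times X'}$-module $P$ with $\Sol(f\oplus f',P)\neq0$ is of the form $Q\otimes Q'$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $D_{X\times X'}=D_X\otimes D_{X'}$. The endomorphisms of $Q$ and $Q'$ are scalars, so $Q\otimes Q'$ is simple by the density theorem.

Choose a basis $y_1,\dots,y_r$ of $\Lambda(f,Q)$ and a basis $(\varepsilon_j)$ of $Q'$ over $\CC$. An element of $(Q\otimes Q')((v))$ is a sum $z=\sum_jz_j\otimes\varepsilon_j$, with $z_j$ in $Q((v))$, such that only finitely many $z_j$ have order below any given bound. It satisfies the equations attached to the vector fields on $X$ if and only if every $z_j$ lies in $\Sol(f,Q)$.

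In that case we write $z_j=\sum_ic_{ij}y_i$, so that $\ord z_j=\min_i\ord c_{ij}$. The series $c_i=\sum_jc_{ij}\varepsilon_j$ converge in $Q'((v))$. We obtain a unique expression
$$
z=\sum_iy_i\otimes c_i,\qquad\text{with}\quad\ord z=\min_i\ord c_i.
$$
By uniqueness, $z$ satisfies the equations attached to the vector fields on $X'$ if and only if every $c_i$ lies in $\Sol(f',Q')$. This gives the isomorphism and the assertion on lattices. The assertion on connections is the Leibniz rule. The one on $W$ then follows from Proposition \ref{unip} (2).

For (2), let $z$ be a non zero solution with values in $P$. By (\ref{comm}) and (\ref{comm2}), the orders of the elements of $w_z(G_f\otimes_{\CC[u]}G_{f'})$ are bounded below. The coefficient of lowest order gives a non zero map $M_f\otimes M_{f'}\to P$. By (1), the composition factors of $M_f\otimes M_{f'}$ have the required form.
\end{proof}

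\section{Determinants and the main result}

\subsection{}
Let $Q$ be simple and let $U$ be a subspace of $W(f,Q)$ which is stable under $\nabla$. Let $y_1,\dots,y_r$ be a basis of $U$, with $r\geq1$. By Proposition \ref{fubini},
$$
\det U=\sum_{\sigma\in\mathfrak S_r}\operatorname{sgn}(\sigma)\,y_{\sigma(1)}\otimes\cdots\otimes y_{\sigma(r)}
$$
is a non zero element of $\Sol(f^{\oplus r},Q^{\otimes r})$, well defined up to a complex scalar. It is horizontal, since $\nabla$ has trace zero on $U$. We set $d(U)=\ord\det U$, and $d(0)=0$. Proposition \ref{rho} gives
\begin{equation}\label{detroot}
d(U)\in R(f^{\oplus r}).
\end{equation}
By Proposition \ref{unip}, $r$ is bounded in terms of $f$. So $d(U)/r$ takes finitely many values, all rational.

\begin{definition}
The \emph{slope} of $f$ is
$$
\lambda(f)=\max_{Q,U}\frac{d(U)}{\dim U},
$$
where $Q$ is simple and $U\subset W(f,Q)$ is non zero and stable under $\nabla$. We denote by $r(f)$ the smallest dimension of a subspace attaining the maximum.
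\end{definition}

By Proposition \ref{rho}, restricting the maximum to lines gives $\rho(f)$. Thus $\lambda(f)\geq\rho(f)$.

\begin{MT}\label{MT}
Let $f,f_1,\dots,f_k$ be functions as in \ref{setup}.
\begin{enumerate}
\item[(1)] We have $\rho(f_1\oplus\cdots\oplus f_k)\leq\lambda(f_1)+\cdots+\lambda(f_k)$.
\item[(2)] If $r(f)$ divides $k$, then $\rho(f^{\oplus k})=k\lambda(f)$. For arbitrary $k$, the difference $k\lambda(f)-\rho(f^{\oplus k})$ is bounded.
\item[(3)] We have $\lambda(f_1\oplus f_2)=\lambda(f_1)+\lambda(f_2)$.
\end{enumerate}
\end{MT}

\subsection{Proof of Theorem \ref{MT}}
We need the optimal destabilizing subgroup of Kempf \cite{Ke}, and the semistability of the associated limit \cite[Proposition 1.12]{RR} (see also \cite{Ki}). We state these results in the case we use.

Let $W_1,\dots,W_k$ be finite dimensional complex vector spaces and let $y$ be a non zero vector in $W=W_1\otimes\cdots\otimes W_k$. It is unstable under $\prod\GL(W_i)$, since the scalars act. We measure a rational cocharacter by the sum of the squares of its weights on the $W_i$, and we scale the optimal one so that this sum $q$ is the lowest weight occurring in $y$. We get gradings $W_i=\bigoplus_{p\in\QQ}W_i^p$, hence a grading of $W$, with the following properties.
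\begin{enumerate}
\item[(K1)] Every element of $\prod\GL(W_i)$ fixing $y$ preserves the subspaces $W_i^{\geq p}$.
\item[(K2)] Let $y^q$ be the component of $y$ of lowest weight $q$. There is a homogeneous polynomial $P$ on $W^q$, of some degree $N>0$, such that $P(y^q)\neq0$ and
$$
P(gz)=\prod_{i,p}\det(g_{i,p})^{Np}\,P(z)
\quad\text{for } g=(g_{i,p})\in\prod_{i,p}\GL(W_i^p).
$$
\end{enumerate}
The function $P(gy^q)$ is polynomial in the entries of $g$, so all the weights $p$ which occur are $\geq0$. Taking for $g$ a scalar in the $i$-th factor, we find
\begin{equation}\label{mass}
\int_0^\infty\dim W_i^{\geq x}\,dx=\sum_pp\dim W_i^p=1.
\end{equation}

\medskip

Let us prove (1). Put $\gamma=\rho(f_1\oplus\cdots\oplus f_k)$. By Propositions \ref{rho} and \ref{fubini}, there are simple modules $Q_i$ and a non zero horizontal element $y$ of order $\gamma$ in
$$
W=W_1\otimes\cdots\otimes W_k,\qquad W_i=W(f_i,Q_i).
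$$
Let $N_i$ be the nilpotent endomorphism of $W_i$ induced by $\nabla$. As $y$ is horizontal, it is fixed by $(\exp N_1,\dots,\exp N_k)$. By (K1), each $W_i^{\geq x}$ is then stable under $\nabla$. Therefore
\begin{equation}\label{slope}
d(W_i^{\geq x})\leq\lambda(f_i)\dim W_i^{\geq x}.
\end{equation}

The lattice $\Lambda_i=\Lambda(f_i,Q_i)$ in $W_i\otimes K$ has a basis adapted to the filtration by the $W_i^{\geq p}\otimes K$. In other words, $\Lambda_i=g_i(W_i[[v]])$ for an automorphism $g_i$ of $W_i\otimes K$ preserving this filtration. Let $g_{i,p}$ be the diagonal blocks of $g_i$. Computing orders in this basis, we get
\begin{equation}\label{blocks}
d(W_i^{\geq x})=-\sum_{p\geq x}\ord\det g_{i,p}.
\end{equation}

Write $g=(g_i)$ and $\bar g=(g_{i,p})$. By Proposition \ref{fubini}, $u^{-\gamma}y$ lies in $\Lambda_1\otimes\cdots\otimes\Lambda_k$. So $u^{-\gamma}g^{-1}y$ lies in $W[[v]]$. Its component of weight $q$ is $u^{-\gamma}\bar g^{-1}y^q$, because $y$ has no component of smaller weight. Evaluating $P$ on this component and using (K2), we find
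$$
0\leq\ord P(u^{-\gamma}\bar g^{-1}y^q)=-N\gamma-N\sum_{i,p}p\,\ord\det g_{i,p}.
$$
By (\ref{blocks}), (\ref{slope}) and (\ref{mass}), it follows that
$$
\gamma\leq\sum_i\int_0^\infty d(W_i^{\geq x})\,dx\leq\sum_i\lambda(f_i).
$$
This proves (1).

For (2), put $r=r(f)$. By (\ref{detroot}), $r\lambda(f)$ belongs to $R(f^{\oplus r})$. Write $k=ar+b$ with $0\leq b<r$. Theorem \ref{div} and (1) give
$$
ar\lambda(f)+b\rho(f)\leq\rho(f^{\oplus k})\leq k\lambda(f),
$$
which proves (2).

For (3), take $k$ divisible by $r(f_1)$, $r(f_2)$ and $r(f_1\oplus f_2)$. By (2),
$$
k\lambda(f_1\oplus f_2)=\rho(f_1^{\oplus k}\oplus f_2^{\oplus k}).
$$
The right hand side is at most $k\lambda(f_1)+k\lambda(f_2)$ by (1). It is at least this number by (2) and Theorem \ref{div}. \qed

\section{Stable Thom-Sebastiani Theorem}

\subsection{}
We can now describe the sets $R_k=R(f^{\oplus k})$ for large $k$.

\begin{STS}\label{STS}
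Let $f$ be as in \ref{setup} and put $r=r(f)$.
\begin{enumerate}
\item[(1)] For all large $k$, we have
$$R_{k+r}=R_k+\{r\alpha(f),r\lambda(f)\}=R_k+R_r.$$
\item[(2)] The sets $\frac1kR_k$ converge to the interval $[\alpha(f),\lambda(f)]$ for the Hausdorff distance.
\item[(3)] Let $g=f^{\oplus k}$, with $k$ a large multiple of $r$. Then, for every $j\geq1$,
$$R(g^{\oplus j})=R(g)+\cdots+R(g)\qquad(j\text{ terms}).$$
\end{enumerate}
\end{STS}

\begin{proof}
By Theorem \ref{div}, the pairs $(k,\gamma)$ with $\gamma\in R_k$, together with $(0,0)$, form a submonoid $S$ of $\ZZ\times\frac1e\ZZ$, and $\min R_k=k\alpha(f)$. By Theorem \ref{MT}, $S$ contains the two vectors $(r,r\alpha(f))$ and $(r,r\lambda(f))$, and lies in the cone $C$ which they span.

The algebra of the monoid of all lattice points of $C$ is a finite module over the noetherian subalgebra generated by the two corresponding monomials. Hence so is its submodule $\CC[S]$. Every element of $S$ with large first coordinate is therefore the sum of an element of $S$ and one of the two vectors. This proves (1).

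Statement (2) follows because $S$ lies in $C$ and contains the monoid generated by $(1,\alpha(f))$ and $(r,r\lambda(f))$. For (3), repeated use of (1) shows that $R_{jk}$ is the sum of $R_k$ and $(j-1)k/r$ copies of $R_r$. By Theorem \ref{div}, this set is contained in the sum of $j$ copies of $R_k$, which is in turn contained in $R_{jk}$.
\end{proof}

\subsection{}
We return to the motivic exponential integrals of \cite{DL}. Let $Z$ be a reduced subscheme of $f^{-1}(0)$, and let $E_{Z,f}(T)\in U_{\rm loc}[[T]]$ be the generating series defined in \cite[\S5.2]{DL}. We say that \emph{the poles of $E_{Z,f}$ are roots} if this series lies in the algebra generated over $U_{\rm loc}[T]$ by the series $(1-\LL^{-a}T^b)^{-1}$ with $b>0$ and $a/b\in R(f)$. This is the analogue for exponential integrals of the strong monodromy conjecture.

\begin{cor}\label{poles}
If the poles of $E_{Z,f}$ and of $E_{Z',f'}$ are roots, then so are the poles of $E_{Z\times Z',f\oplus f'}$.
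\end{cor}

\begin{proof}
The elements $\LL^a-\LL^{a'}$, for $a\neq a'$, are invertible in $U_{\rm loc}$. So we may expand both series in partial fractions, with a common value of $b$, as in the proof of \cite[Proposition 5.1.1]{DL}. Up to a polynomial, $E_{Z,f}$ is a linear combination of series
$$
\sum_{j\geq0}P(j)\,\LL^{-aj}\,T^{bj+i},
$$
with $a/b\in R(f)$, $0\leq i<b$ and $P$ an integer valued polynomial. The same holds for $f'$. By the Main Theorem of \cite{DL}, $E_{Z\times Z',f\oplus f'}$ is the Hadamard product of the two series. It therefore has the same form, with $a/b$ in $R(f)+R(f')$. We conclude by Theorem \ref{div}.
\end{proof}

\section{Isolated singularities and a counterexample}

\subsection{}\label{isol}
Assume that $X$ is an affine neighbourhood of $0$ in $\CC^n$ and that $0$ is the only critical point of $f$. Then $M_f$ is supported at $0$. The only simple module to consider is the module $Q$ of linear forms on $\CC[x_1,\dots,x_n]$ which vanish on a power of the ideal of the origin. The equations of $\Sol(f,Q)$ read
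\begin{equation}\label{parts}
y(\varphi\,\partial_if)=u\,y(\partial_i\varphi),
\end{equation}
and $y$ is horizontal when $u^2\partial_u\,y(\varphi)=y(f\varphi)$ for all $\varphi$.

By (\ref{parts}), the leading coefficient of a solution is a linear form on the Milnor algebra. Hence, if $\varphi_1,\dots,\varphi_\mu$ is a basis of that algebra,
\begin{equation}\label{coords}
\ord y=\min_j\ord y(\varphi_j).
\end{equation}
In particular $\dim_K\Sol(f,Q)\leq\mu$, and so $r(f)\leq\mu$.

\begin{prop}\label{half}
We have $\lambda(f)\geq n/2$. If $\rho(f)<n/2$, then $\rho(f^{\oplus k})-k\rho(f)$ grows linearly with $k$.
\end{prop}

\begin{proof}
By (\ref{parts}), $\Sol(f,Q)$ is the space of $\CC[[u]]$-linear maps from the completed Brieskorn lattice $H$ of $f$ to $K$, with the dual connection, and $\Lambda(f,Q)$ is the dual lattice. The module $H$ is free of rank $\mu$. The residue of $\theta$ on $\bigwedge^\mu H$ is the sum of the spectral numbers, normalized to lie in $(0,n)$, and this sum is $\mu n/2$ \cite{Va}, \cite{SS}. A non zero horizontal linear form on $\bigwedge^\mu H$ therefore has order $\mu n/2$. So $d(W(f,Q))=\mu n/2$, which gives the first assertion. The second follows from Theorem \ref{MT} (2).
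\end{proof}

\subsection{}
We now give an explicit function with $\rho(f)<n/2$. The computation does not use Proposition \ref{half}.

Take $n=3$ and $(a_1,a_2,a_3)=(5,7,8)$. We give the monomial $x^p$ the weight $\wt(p)=\sum p_i/a_i$, and we put
$$
\sigma(p)=\sum_i\frac{p_i+1}{a_i}=\wt(p)+\frac{131}{280}.
$$
Let $A$ be the set of the $168$ exponents $m$ with $0\leq m_i\leq a_i-2$. We set
$$
f_0=x_1^5+x_2^7+x_3^8,\qquad
g=\sum_{m\in A,\ \wt(m)>1}x^m,\qquad f=f_0-g.
$$
The function $f$ is semi-quasihomogeneous. So the origin is an isolated critical point, and the $x^m$ with $m\in A$ form a basis of the Milnor algebra. We restrict $f$ to an affine neighbourhood of $0$ which contains no other critical point.

\begin{theorem}\label{example}
For this function, $\rho(f)<3/2$, whereas $252=168\cdot\frac32$ belongs to $R(f^{\oplus168})$.
\end{theorem}

\begin{proof}
For $m$ in $A$, define
$$
I_m(x^p)=u^{\sigma(p)}\prod_i\Gamma\Bigl(\frac{p_i+1}{a_i}\Bigr)
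$$
if $p_i\equiv m_i \pmod{a_i}$ for all $i$, and $I_m(x^p)=0$ otherwise. The relation $\Gamma(z+1)=z\Gamma(z)$ shows that $I_m$ is a horizontal solution for $f_0$. (When $\varphi=x^p$ with $p_i=0$, both sides of (\ref{parts}) vanish, because $m_i\neq a_i-1$.) All the monomials of $g$ have weight $>1$. So the series
$$
y_m(\varphi)=\sum_{j\geq0}\frac{I_m(\varphi g^j)}{j!\,u^j}
$$
converges in $Q((v))$, and $y_m=e^{g/u}I_m$ is a horizontal solution for $f$.

For $m$ and $m'$ in $A$, the order of $y_m(x^{m'})$ is at least $\sigma(m')$, with equality if and only if $m=m'$. Hence
$$
\ord\det\bigl(y_m(x^{m'})\bigr)=\sum_{m'\in A}\sigma(m')=252.
$$
By \ref{isol}, the $y_m$ form a basis of $W=W(f,Q)$, and $d(W)=252$ by (\ref{coords}). The second assertion now follows from (\ref{detroot}).

The exponents occurring in $y_m$ lie in $\sigma(m)+\ZZ$. These classes are distinct, since $5$, $7$ and $8$ are pairwise coprime. So Proposition \ref{rho} gives $\rho(f)=\max_m\ord y_m$. When $\varphi$ is a monomial, all the terms of $y_m(\varphi)$ have non negative coefficients, so none of them cancels. We distinguish three cases.

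If $\sigma(m)<3/2$, then $\ord y_m\leq\ord y_m(x^m)=\sigma(m)<3/2$.

If $3/2\leq\sigma(m)<5/2$, then $\wt(m)>1$, so $x^m$ occurs in $g$. The term $j=1$ of $y_m(1)$ gives $\ord y_m\leq\sigma(m)-1<3/2$.

If $\sigma(m)\geq5/2$, then $m=(3,5,6)$ and $\sigma(m)=709/280$, since all other exponents have $\sigma(m)\leq674/280$. Now $x^m$ is the product of $x_1^3x_2^3$ and $x_2^2x_3^6$. These monomials have weights $288/280$ and $290/280$, so both occur in $g$. The term $j=2$ of $y_m(1)$ gives $\ord y_m\leq\sigma(m)-2<3/2$.
\end{proof}

\begin{cor}\label{noformula}
Formula (\ref{expected}) fails for some pair of isolated singularities. Moreover, $b_{f\oplus f'}$ is not determined by $b_f$ and $b_{f'}$.
\end{cor}

\begin{proof}
Let $f$ be as in Theorem \ref{example}. There is a smallest $k$, with $2\leq k\leq168$, such that $\rho(f^{\oplus k})>k\rho(f)$. For $f'=f^{\oplus(k-1)}$ we get $\rho(f\oplus f')>\rho(f)+\rho(f')$. This proves the first assertion.

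Let $\tilde f(x,z)=zf(x)$ on $X\times\GG_m$. Multiplying by a unit does not change the Bernstein-Sato polynomial, so $b_{\tilde f}=b_f$. Since $z\partial_z\tilde f=\tilde f$, Remark \ref{euler} gives $R(\tilde f\oplus f')=R(f)+R(f')$. Thus $b_{\tilde f\oplus f'}\neq b_{f\oplus f'}$.
\end{proof}

For isolated singularities, Proposition \ref{rho} is a dual form of Malgrange's description of $b_f$ by the saturated Brieskorn lattice \cite{Ma}, and Proposition \ref{fubini} is dual to the tensor product formula of Scherk and Steenbrink \cite{SS}. That terms of higher weight shift the roots of $b_f$ by integers is classical (see \cite{Ya}, \cite{BGMM}). The use of Kempf's filtration to bound slopes in a tensor product is due to Ramanan and Ramanathan \cite{RR} for vector bundles and to Totaro \cite{To} for filtered vector spaces. Versions for lattices are treated in \cite{CP}. Our proof of Theorem \ref{MT} (1) follows that method.

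\begin{thebibliography}{99}

\bibitem{BGMM} J. Brian\c con, M. Granger, Ph. Maisonobe, M. Miniconi, \emph{Algorithme de calcul du polyn\^ome de Bernstein: cas non d\'eg\'en\'er\'e}, Ann. Inst. Fourier \textbf{39} (1989), 553--610.

\bibitem{BSZ} N. Budur, Q. Shi, H. Zuo, \emph{The monodromy conjecture for remarkable poles}, arXiv:2611.30999.

\bibitem{CP} C. Cornut, M. Peche Irissarry, \emph{Harder-Narasimhan filtrations for Breuil-Kisin-Fargues modules}, Ann. H. Lebesgue \textbf{2} (2019), 415--480.

\bibitem{DY} D. Davis, R. Yang, \emph{Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements}, arXiv:2605.25314.

\bibitem{DL} J. Denef, F. Loeser, \emph{Motivic exponential integrals and a motivic Thom-Sebastiani theorem}, Duke Math. J. \textbf{99} (1999), 285--309.

\bibitem{Ka} M. Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976), 33--53.

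\bibitem{Ke} G. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

\bibitem{Ki} F. Kirwan, \emph{Cohomology of quotients in symplectic and algebraic geometry}, Mathematical Notes 31, Princeton University Press, 1984.

\bibitem{Ma} B. Malgrange, \emph{Le polyn\^ome de Bernstein d'une singularit\'e isol\'ee}, Lecture Notes in Math. 459, Springer, 1975, 98--119.

\bibitem{RR} S. Ramanan, A. Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. \textbf{36} (1984), 269--291.

\bibitem{Sa} M. Saito, \emph{On microlocal $b$-function}, Bull. Soc. Math. France \textbf{122} (1994), 163--184.

\bibitem{SS} J. Scherk, J. Steenbrink, \emph{On the mixed Hodge structure on the cohomology of the Milnor fibre}, Math. Ann. \textbf{271} (1985), 641--665.

\bibitem{TS} M. Sebastiani, R. Thom, \emph{Un r\'esultat sur la monodromie}, Invent. Math. \textbf{13} (1971), 90--96.

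\bibitem{To} B. Totaro, \emph{Tensor products in $p$-adic Hodge theory}, Duke Math. J. \textbf{83} (1996), 79--104.

\bibitem{Va} A. Varchenko, \emph{Asymptotic Hodge structure in the vanishing cohomology}, Math. USSR Izv. \textbf{18} (1982), 469--512.

\bibitem{Wu} L. Wu, \emph{The strong monodromy conjecture for hyperplane arrangements}, arXiv:2605.25335.

\bibitem{Ya} T. Yano, \emph{On the theory of $b$-functions}, Publ. Res. Inst. Math. Sci. \textbf{14} (1978), 111--202.

\end{thebibliography}

\end{document}
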